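\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}

\begin{document}
\title{A short proof of the characterization of scaling sequences on compact abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bownik and Jahan characterized the scaling sequences of multiresolution analyses (MRAs) of $L^p(G)$, $1\le p<\infty$, where $G$ is a compact abelian group and the dilation is an epimorphism. We give a short self-contained proof of their theorem, which also shows that one of its five conditions follows from the others. In addition, we obtain a minimally supported frequency MRA from a single ordering of the dual group.
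\end{abstract}

\maketitle

\section{Introduction}

Multiresolution analysis of periodic functions has been studied since the 1990s. Plonka and Tasche \cite{PT} and Koh, Lee, and Tan \cite{KLT} described nested spaces of translates in $L^2(\T)$ through the Fourier coefficients of their generators; see Bergmann and Prestin \cite{BP} for a multivariate version. Petukhov \cite{Pe} treated a wide class of spaces of periodic distributions. Skopina \cite{Sk} worked with a definition in which consecutive spaces are also linked by dilation and periodization. For this definition, Maksimenko and Skopina \cite{MS} characterized the scaling sequences in $L^p(\T^d)$ when the dilation is an expansive integer matrix; see also \cite[Chapter 9]{NPS}.

Bownik and Jahan \cite[Theorem 3.3]{BJ} extended the characterization to a compact abelian group $G$ with an epimorphism $A$ whose iterates have finite kernels with dense union. Their proof, which follows the scheme of \cite{MS}, is the only one known to us in this generality. It uses digit sets and frequency projections to build bases of the spaces $V_j$ that are compatible with both inclusion and dilation. This requires an induction with three cases, carried out once for each direction of the theorem. Density of $\bigcup V_j$ is then derived from these bases by an approximation argument with averaging operators. A separate lemma, based on the orbits of the dual map and the Riemann--Lebesgue lemma, shows that $V_0$ consists of constants.

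Our purpose is to prove the same theorem without these constructions. The only lemma we need is a test for membership in the span of the translates of a function by a finite subgroup. It turns the basis, inclusion, and dilation axioms directly into conditions on Fourier coefficients, and the periodization axiom comes along with the dilation axiom. Density follows from translation invariance. Finally, $V_0$ contains the constants because normalized periodization is a contraction that fixes them. We also give a short proof of the second main result of \cite{BJ}, the existence of a minimally supported frequency (MSF) MRA.

Several of the ingredients are known. The membership test is the finite form of the description of principal shift-invariant spaces by de Boor, DeVore, and Ron \cite{BDR1}. Its use for the basis and inclusion axioms is standard on the torus \cite{BP, KLT, PT}, and its linear independence part is \cite[Lemma 3.7]{BJ}. The density argument adapts the one given for $L^2(\mathbb R^d)$ in \cite[Section 4]{BDR2}. Iterated periodization is used in \cite[Lemma 3.4]{BJ} to control the mean of a function, whereas we use it to control a distance. What we add is the direct treatment of the dilation and periodization axioms and of $V_0$, which together with these tools makes the compatible bases unnecessary, and the ordering used for the MSF construction. No result from these papers is assumed.

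Section~2 fixes notation and recalls how an epimorphism acts on Fourier coefficients. Section~3 contains the characterization and its proof. The MSF MRA is constructed in Section~4.

\section{Preliminaries}

Let $\N_0=\{0,1,2,\ldots\}$ and $1\le p<\infty$. As in \cite{BJ}, we work under the following {\bf standing assumptions}:
\begin{itemize}
\item $G$ is a compact abelian group,
\item $A:G\to G$ is a continuous surjective homomorphism with $m:=|\ker A|<\infty$,
\item the union of the subgroups $H_j:=\ker A^j$, $j\in\N_0$, is dense in $G$.
\end{itemize}
The groups $H_j$ increase, and $|H_j|=m^j$. Haar measure on $G$ has total mass $1$. The dual group $\widehat G$ is written additively, with neutral element ${\bf 0}$. For a closed subgroup $H$, let $H^\perp$ be the group of characters equal to $1$ on $H$. We put
\[
\Gamma_j=H_j^\perp,\qquad \widehat A\chi=\chi\circ A,\qquad \widehat f(\chi)=\int_G f(x)\overline{\chi(x)}\,dx .
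\]
The following textbook facts can be found in \cite[Chapters 1 and 2]{Rudin}.

\begin{theorem}\label{facts}
\begin{enumerate}[(a)]
\item A function in $L^1(G)$ is determined by its Fourier transform, and the characters span a dense subspace of $L^p(G)$.
\item For $f\in L^p(G)$, the map $y\mapsto f(\cdot-y)$ is continuous from $G$ to $L^p(G)$.
\item For a closed subgroup $H$, the dual of $G/H$ is $H^\perp$, and restriction of characters identifies $\widehat G/H^\perp$ with $\widehat H$.
\end{enumerate}
\end{theorem}

\begin{definition}
The \emph{shift}, \emph{dilation}, and \emph{periodization} operators are
\[
T_yf(x)=f(x-y),\qquad Df(x)=f(Ax),\qquad Pf(x)=\sum_{y\in A^{-1}x}f(y).
\]
\end{definition}

It is immediate from the definitions that
\begin{equation}\label{basic}
\widehat{T_yf}(\chi)=\overline{\chi(y)}\,\widehat f(\chi)
\qquad\text{and}\qquad
DPf=\sum_{a\in H_1}T_af .
\end{equation}

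\begin{proposition}\label{dual}
\begin{enumerate}[(a)]
\item The map $\widehat A$ is injective and $\Gamma_j=\widehat A^j\widehat G$. Hence $\widehat A$ maps each coset of $\Gamma_j$ onto a coset of $\Gamma_{j+1}$, and the remaining cosets of $\Gamma_{j+1}$ are disjoint from $\Gamma_1$.
\item The operator $D$ is an isometry of $L^p(G)$. Moreover, $\widehat{Df}\circ\widehat A=\widehat f$, and $\widehat{Df}$ vanishes outside $\Gamma_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $A$ is onto, $\widehat A$ is injective. By compactness $A^j$ induces a topological isomorphism $G/H_j\to G$, so the characters trivial on $H_j$ are exactly those of the form $\chi\circ A^j$. This proves (a).

The image of Haar measure under $A$ is a translation invariant probability measure, so $A$ preserves Haar measure. This gives the first two claims of (b). If $\chi\notin\Gamma_1$, choose $a\in H_1$ with $\chi(a)\ne1$. Then $T_aDf=Df$ and \eqref{basic} force $\widehat{Df}(\chi)=0$.
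\end{proof}

\section{MRA and scaling sequences}

We begin with the definition from \cite[Definition 3.1]{BJ}.

\begin{definition}
Closed subspaces $(V_j)_{j\in\N_0}$ of $L^p(G)$ form an \emph{MRA} with \emph{scaling sequence} $(\varphi_j)_{j\in\N_0}$ if, for all $j\in\N_0$,
\begin{enumerate}
\item[MR1.] $V_j\subset V_{j+1}$,
\item[MR2.] $\bigcup_{k\in\N_0}V_k$ is dense in $L^p(G)$,
\item[MR3.] $T_aV_j=V_j$ for every $a\in H_j$,
\item[MR4.] $(T_a\varphi_j)_{a\in H_j}$ is a basis of $V_j$,
\item[MR5.] a) $DV_j\subset V_{j+1}$, and b) $PV_{j+1}\subset V_j$.
\end{enumerate}
\end{definition}

Apart from its last sentence, the next result is \cite[Theorem 3.3]{BJ}.

\begin{theorem}\label{main}
A sequence $(\varphi_j)_{j\in\N_0}$ in $L^p(G)$, $1\le p<\infty$, is a scaling sequence of some MRA of $L^p(G)$ if and only if the following conditions hold.
\begin{enumerate}
\item[(1)] The function $\widehat\varphi_0$ vanishes on $\widehat G\setminus\{{\bf 0}\}$.
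\item[(2)] For each $j\ge0$, there is no coset of $\Gamma_j$ on which $\widehat\varphi_j$ vanishes identically.
\item[(3)] Each $\chi\in\widehat G$ satisfies $\widehat\varphi_j(\chi)\ne0$ for some $j\ge 0$.
\item[(4)] For each $j\ge1$ and each coset $C$ of $\Gamma_j$, there is $\mu\in\C$ with $\widehat\varphi_{j-1}=\mu\widehat\varphi_j$ on $C$.
\item[(5)] For each $j\ge0$ and each coset $C$ of $\Gamma_j$, there is $\gamma\ne0$ with $\widehat\varphi_{j+1}\circ\widehat A=\gamma\widehat\varphi_j$ on $C$.
\end{enumerate}
Moreover, $(1)$ is a consequence of $(2)$--$(5)$.
\end{theorem}

The proof rests on one lemma.

\begin{lemma}\label{span}
Let $H$ be a finite subgroup of $G$, and let $f,\varphi\in L^1(G)$.
\begin{enumerate}[(a)]
\item We have $f\in\operatorname{span}\{T_a\varphi:a\in H\}$ if and only if, on each coset of $H^\perp$, the function $\widehat f$ is a constant multiple of $\widehat\varphi$.
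\item The family $(T_a\varphi)_{a\in H}$ is linearly independent if and only if there is no coset of $H^\perp$ on which $\widehat\varphi$ vanishes identically.
\end{enumerate}
\end{lemma}

\begin{proof}
For $c\in\C^H$, the Fourier transform of $\sum_{a\in H}c_aT_a\varphi$ is $\mu_c\widehat\varphi$, where $\mu_c(\chi)=\sum_{a\in H}c_a\overline{\chi(a)}$. Since $\widehat G/H^\perp=\widehat H$, the map $c\mapsto\mu_c$ is the Fourier transform of the finite group $H$. It is therefore a linear bijection from $\C^H$ onto the space of functions that are constant on the cosets of $H^\perp$. By Theorem \ref{facts}(a), this proves (a). It also proves (b), because $\mu_c\widehat\varphi=0$ for some $c\ne0$ exactly when $\widehat\varphi$ vanishes on a whole coset.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Axiom MR4 forces us to take
\[
V_j=\operatorname{span}\{T_a\varphi_j:a\in H_j\}.
\]
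These spaces are finite dimensional, hence closed, and they satisfy MR3. We compare the other axioms with the conditions of the theorem.

\smallskip
\emph{Step 1: MR4 is equivalent to $(2)$.} This is Lemma \ref{span}(b).

\smallskip
\emph{Step 2: MR1 is equivalent to $(4)$.} Since $H_{j-1}\subset H_j$, MR3 shows that $V_{j-1}\subset V_j$ if and only if $\varphi_{j-1}\in V_j$. Now apply Lemma \ref{span}(a).

\smallskip
\emph{Step 3: given $(2)$, MR5 is equivalent to $(5)$.} Let $f\in L^p(G)$. By Lemma \ref{span}(a) and Proposition \ref{dual},
\begin{align}
f\in V_j&\iff \widehat f\text{ is a multiple of }\widehat\varphi_j\text{ on each coset of }\Gamma_j,\label{test1}\\
Df\in V_{j+1}&\iff \widehat f\text{ is a multiple of }\widehat\varphi_{j+1}\circ\widehat A\text{ on each coset of }\Gamma_j.\label{test2}
\end{align}
Indeed, in \eqref{test2} only the cosets $\widehat AC$, with $C$ a coset of $\Gamma_j$, need to be tested, since $\widehat{Df}$ vanishes on all other cosets of $\Gamma_{j+1}$.

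If MR5 holds, take $f=\varphi_j$ in \eqref{test2}. The resulting multiples are nonzero by (2), which gives (5). Conversely, (5) makes the right sides of \eqref{test1} and \eqref{test2} equivalent, so that
\[
f\in V_j\iff Df\in V_{j+1}.
\]
The forward implication is MR5 a). The backward implication gives MR5 b), because for $g\in V_{j+1}$ we have $DPg=\sum_{a\in H_1}T_ag\in V_{j+1}$ by MR3.

\smallskip
\emph{Step 4: given MR1, MR2 is equivalent to $(3)$.} Let $V$ be the closure of $\bigcup_kV_k$, which is a subspace by MR1. If $\widehat\varphi_j(\chi)=0$ for all $j$, then $\widehat f(\chi)=0$ for all $f\in V$, so $\chi\notin V$. Thus MR2 implies (3).

For the converse, MR1 and MR3 give $T_y\varphi_j\in V$ for all $y$ in the dense set $\bigcup_kH_k$, and hence for all $y\in G$ by Theorem \ref{facts}(b). Integrating a continuous $V$-valued function, we obtain
\[
\widehat\varphi_j(\chi)\,\chi=\chi*\varphi_j=\int_G\chi(y)\,T_y\varphi_j\,dy\in V .
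\]
So (3) implies that $V$ contains every character, and then $V=L^p(G)$.

\smallskip
\emph{Step 5: MR2 and MR5 b) imply $(1)$.} The operator $Q=m^{-1}P$ fixes the constant function $1$. It is a contraction, since $\|Pf\|_p=\|DPf\|_p\le m\|f\|_p$ by \eqref{basic}. If $f\in V_j$, then $Q^jf\in V_0$ by MR5 b), and so
\[
\operatorname{dist}(1,V_0)\le\|1-Q^jf\|_p=\|Q^j(1-f)\|_p\le\|1-f\|_p .
\]
By MR2 the right side can be made arbitrarily small. Hence $1\in V_0=\C\varphi_0$, so $\varphi_0$ is constant and (1) holds.

\smallskip
Steps 1--4 show that the axioms together are equivalent to (2)--(5), and Step 5 shows that they imply (1).
\end{proof}

\section{Construction of an MSF MRA}

Since $\Gamma_j$ has $m^j$ cosets, condition (2) forces $\widehat\varphi_j$ to be nonzero at $m^j$ or more points. Following \cite{BJ}, we call an MRA \emph{MSF} if $|\operatorname{supp}\widehat\varphi_j|=m^j$ for all $j$.

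The groups in \cite{BJ} are second countable, which for compact $G$ means that $\widehat G$ is countable. We did not need this in Section~3. It is, however, necessary for an MRA to exist: the Fourier transform of an integrable function has countable support, and by (3) the supports of the $\widehat\varphi_j$ cover $\widehat G$. The next result is \cite[Theorem 4.5]{BJ}, where it is proved by an inductive selection of frequencies.

\begin{theorem}\label{msf}
If $(G,A)$ satisfies the standing assumptions and $\widehat G$ is countable, then $L^p(G)$ has an MSF MRA for every $1\le p<\infty$.
\end{theorem}

\begin{proof}
Since $\bigcup_jH_j$ is dense, the groups $\Gamma_j$ decrease to $\{{\bf 0}\}$. By Proposition \ref{dual}(a), every nonzero character can therefore be written uniquely as $\widehat A^k\xi$ with $k\in\N_0$ and $\xi\notin\Gamma_1$. Label the characters $\xi\notin\Gamma_1$ by distinct odd positive integers $w(\xi)$, and set
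\[
w(\widehat A^k\xi)=2^kw(\xi),\qquad w({\bf 0})=0 .
\]
Then $w:\widehat G\to\N_0$ is injective and $w\circ\widehat A=2w$. Order $\widehat G$ by the values of $w$. Let $K_j$ consist of the least element of each coset of $\Gamma_j$, and put $\varphi_j=\sum_{\chi\in K_j}\chi$. Thus $\widehat\varphi_j={\bf 1}_{K_j}$ and $|K_j|=m^j$.

We check conditions (2)--(5) of Theorem \ref{main}. Condition (2) holds by construction. A character $\chi$ has finitely many predecessors, and for large $j$ none of them lies in $\chi+\Gamma_j$. Then $\chi\in K_j$, which proves (3). If a coset $C$ of $\Gamma_j$ contains a point of $K_{j-1}$, that point is the least element of a set containing $C$, hence of $C$. So (4) holds with $\mu=1$ in this case, and with $\mu=0$ otherwise. Finally, $\widehat A$ preserves the order and maps each coset of $\Gamma_j$ onto a coset of $\Gamma_{j+1}$. Hence $\widehat A\chi\in K_{j+1}$ if and only if $\chi\in K_j$, which is (5) with $\gamma=1$.
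\end{proof}

For $p=2$, an orthonormal wavelet basis is obtained from this MRA as in \cite[Theorem 4.6]{BJ}.

\end{document}
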